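# Uniform Inference for Partitioning-Based Series Estimators with Data-Driven Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spline and piecewise polynomial regressions are usually computed on a partition chosen from the data, while their distribution theory treats the partition as fixed. We give results that hold for all partitions at once, and hence for every selection rule, without sample splitting. First, the usual robust $t$-statistic on a cell of small volume $v$ is at most $(1+o(1))\sqrt{2\log(1/v)}$, simultaneously over cells and partitions. To first order, this is the critical value for one partition fixed in advance. The result holds in any dimension and for knots that need not be quasi-uniform. It needs only uniformly integrable squared errors and slightly more than $\log n$ observations per cell. Second, we determine what selection does cost. For univariate splines with $K$ cells it raises the squared critical value by order $(\log\log K)^2$. We find the exact constant for nearly equispaced knots, and show that ignoring this term can drive coverage to zero. Third, a simulated critical value gives asymptotically exact simultaneous coverage under $2+\nu$ moments, when cells hold any positive power of $n$ observations. Finally, we obtain uniform convergence rates and bias-corrected confidence bands for data-driven partitions.

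## 1. Introduction

Let $(y_i,x_i)$, $i=1,\dots,n$, be i.i.d. observations with covariates in $\mathcal X=[0,1]^d$ and

$$y_i=\mu(x_i)+\varepsilon_i,\qquad \mathbb E[\varepsilon_i|x_i]=0,\qquad \mathbb E[\varepsilon_i^2|x_i]=\sigma^2(x_i).$$

A partitioning-based series estimator cuts $\mathcal X$ into cells, builds a vector $p$ of basis functions that each live on a few adjacent cells, and regresses $y_i$ on $p(x_i)$. Write $\Delta$ for the partition together with its basis, and $\mathbb E_n$ for the sample average. The derivative $\partial^q\mu(x)$ is estimated by

$$\partial^q\hat\mu_\Delta(x)=\partial^qp(x)'\hat Q^{-1}\mathbb E_n[p(x_i)y_i],\qquad \hat Q=\mathbb E_n[p(x_i)p(x_i)'].$$

Cattaneo, Farrell and Feng [7] developed bias corrections and confidence bands for these estimators when $\Delta$ is nonrandom and its cells have comparable sizes. They left data-dependent partitions open and suggested sample splitting in the meantime. In practice the responses are used to choose the partition, through cross-validation, knot insertion, trees, or inspection of plots.

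The obstacle is the number of candidates. Allowing two positions for each of $K$ knots already gives $2^K$ spline models, and each fitted value depends on every knot. A Bonferroni or Scheffé correction would raise the critical value from about $\sqrt{2\log K}$ to order $\sqrt K$.

Our first contribution, Theorem 4.1, shows that selection costs nothing to first order. Let $\hat T_\Delta(x)$ be the robust $t$-statistic and $\delta_x$ the cell containing $x$. Then $|\hat T_\Delta(x)|$ is at most about $\sqrt{2\log(1/|\delta_x|)}$ for all $\Delta$ and $x$ together. The theorem covers tensor-product splines with arbitrary knots, piecewise polynomials on arbitrary rectangular partitions, and finite elements. Its conditions on moments and cell counts are those that [7] needs for asymptotic normality at a single point and a single partition.

Our second contribution identifies the second-order cost. For univariate splines of order $m\ge2$ whose knots may move by a slowly vanishing fraction of their spacing, Theorem 4.2 gives

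$$\sup_{\Delta,x}\hat T_\Delta(x)^2=2\log K+(1+o_{\mathbb P}(1))\frac{(\log\log K)^2}{2\log(1/\rho_m)}$$

in the Gaussian model. Here $-\rho_m$ is a zero of an Euler–Frobenius polynomial, and $\rho_2=2-\sqrt3$. The extra term is small, but a band that ignores it can have coverage tending to zero.

Our third contribution, Theorem 4.3, is a simulated critical value with asymptotically exact simultaneous coverage. It allows $K=n^{1-\iota}$ for any $\iota>0$, under $2+\nu$ moments and in any dimension. For a fixed partition, and up to logarithms, the bands in [7] need $K\ll n^{\nu/(2+\nu)}$, and for general bases with $d>1$ also $K^3\ll n$.

Section 2 gives the assumptions, Section 3 treats bias and convergence rates, and Section 4 contains the inference results. Section 5 has all proofs, and Section 6 concludes.

### 1.1 Related Literature

Uniform theory for series estimators with a given basis is developed in [2, 7, 12, 18]. Later work covers M-estimators [8], refines the underlying Gaussian couplings [9, 10], and allows bins placed at covariate quantiles [6]. Inference that is simultaneous over a scalar bandwidth or sieve dimension appears in [1, 11, 13]. In our problem the tuning parameter has dimension of order $K$.

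Protecting against every selection rule through simultaneous coverage is the approach of Berk et al. [4]. Conditional methods for specified rules are reviewed in [21]. For piecewise constant fits, the maximum over partitions is a scan statistic over single cells. Its light-tailed theory is well understood [17, 19, 20], and we take the offset $\sqrt{2\log(1/v)}$ from Dümbgen and Spokoiny [17]. Wager and Walther [27] prove concentration uniformly over regression trees. These results do not reach splines, whose fitted values are not functions of a single cell.

We rely on the decay of inverse Gram matrices, due to Demko [16] and, for arbitrary knots, to Shadrin [24] and Passenbrunner and Shadrin [22]. Our linearization of self-normalized sums follows Shao [25]. Bercu, Gassiat and Rio [3] study self-normalized empirical processes over a fixed class.

### 1.2 Notation

We write $|A|$ for volume, $\|s\|_A=\sup_A|s|$, and $\|\cdot\|$ for the Euclidean or spectral norm. A *box* is a product of intervals, and $E\vee E'$ is the smallest box containing $E$ and $E'$. The positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $n$, $\Delta$ or $x$. The dimension $d$ and the multi-index $q$ are fixed. "With probability approaching one" is abbreviated w.p.a.1.

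## 2. Setup

**Assumption 1** (Data Generating Process). The density $f$ of $x_i$ and the variance $\sigma^2$ are bounded away from zero and infinity on $\mathcal X$, the function $\mu$ is bounded, and

$$\omega(s):=\sup_x\mathbb E[\varepsilon_i^2\min(1,s|\varepsilon_i|)\mid x_i=x]\to0\quad\text{as }s\to0.$$

The last condition is conditional uniform integrability of $\varepsilon_i^2$.

Fix a constant $D$. A *cell* is a subset of $\mathcal X$ formed by intersecting at most $D$ half-spaces. A *scheme* $\Delta$ is a finite partition of $\mathcal X$ into cells, together with a basis $p=(p_k)$ whose span is denoted $\mathcal S_\Delta$. An index $k$ is *active* on a cell if $p_k$ does not vanish identically there. Two indices are neighbors if they are active on a common cell, and $\operatorname{dist}(k,l)$ is the resulting graph distance. Derivatives at $x$ are those of the polynomial piece on $\delta_x$.

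The analyst may choose any scheme from a nonrandom family $\mathcal P_n$. To avoid measurability questions we take $\mathcal P_n$ countable, for instance by using rational knots and vertices.

**Assumption 2** (Admissible Family). There are $\kappa\ge0$ and a sequence $v_n$ with $nv_n/\log n\to\infty$ such that every $\Delta\in\mathcal P_n$ satisfies the following.

**(a)** Each cell has volume at least $v_n$ and at most $D$ active indices. Each $p_k$ is active on at most $D$ cells and is a polynomial of degree at most $D$ on each. Also $\partial^qp(x)\ne0$ for all $x$.

**(b)** Each $p_k$ vanishes outside a closed box $E_k\subset\mathcal X$, and $|p_k|\le D|E_k|^{-1/2}$. At most $D(1+r)^\kappa$ indices lie within distance $r$ of any index.

**(c)** The matrix $Q=\mathbb E[p(x_i)p(x_i)']$ is invertible, and

$$|(Q^{-1})_{kl}|\le De^{-\operatorname{dist}(k,l)/D}\chi_{kl},\qquad \chi_{kl}:=\frac{(|E_k||E_l|)^{1/2}}{|E_k\vee E_l|}.$$

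The assumption restricts each scheme separately and places no limit on how many there are. The volume bound can be enforced through the data. By Lemma 5.1, w.p.a.1 every cell holding at least $N_n\gg\log n$ observations has volume at least $cN_n/n$.

**Lemma 2.1** (Examples). Under Assumption 1, suppose all cells have volume at least $v_n$ and $\partial^qp$ does not vanish. After rescaling the basis functions, Assumption 2 holds for:

1. piecewise polynomials of fixed degree on arbitrary partitions into boxes, with $\kappa=0$;
2. tensor-product splines of fixed order $m$ with arbitrary knots, with $\kappa=d$, provided $f$ is continuous and all knot spacings are below a constant depending only on $(f,m,d)$;
3. piecewise polynomial bases of bounded degree that satisfy Assumptions 2 and 3 of [7] with common constants, with $\kappa=d$.

The first case includes regression trees with a minimum leaf size. The third includes Lagrange elements on quasi-uniform triangulations.

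The estimator is a weighted average, $\partial^q\hat\mu_\Delta(x)=\mathbb E_n[g_{\Delta,x}(x_i)y_i]$, with *weight function* $g_{\Delta,x}=\partial^qp(x)'\hat Q^{-1}p$. Let $\bar\mu_\Delta$ be the fit obtained from the noiseless responses $\mu(x_i)$. Define

$$\hat T_\Delta(x)=\frac{\partial^q\hat\mu_\Delta(x)-\partial^q\bar\mu_\Delta(x)}{\sqrt{\hat\Omega_\Delta(x)/n}},\qquad \hat\Omega_\Delta(x)=\mathbb E_n\big[g_{\Delta,x}(x_i)^2(y_i-\hat\mu_\Delta(x_i))^2\big].$$

This is the standard error used in [7]. Finally, put $\ell_\Delta(x)=\log(20/|\delta_x|)$. The constant 20 only ensures that $\log\ell_\Delta\ge1$.

## 3. Bias and Convergence Rates

When $\partial^q\mu$ exists, we measure approximation error relative to the local noise level by

$$\mathfrak B_\Delta=\inf_{s\in\mathcal S_\Delta}\Big\{\max_k\sqrt{n|E_k|}\,\|\mu-s\|_{E_k}+\sup_x\frac{\sqrt n\,|\partial^q(\mu-s)(x)|}{\|\partial^qp(x)\|}\Big\}.$$

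**Lemma 3.1** (Conditional Bias). Under Assumptions 1 and 2, w.p.a.1, for all $\Delta\in\mathcal P_n$ and all $x$,

$$\|\bar\mu_\Delta-\mu\|_{\mathcal X}\lesssim\inf_{s\in\mathcal S_\Delta}\|\mu-s\|_{\mathcal X},\qquad |\partial^q\bar\mu_\Delta(x)-\partial^q\mu(x)|\lesssim\mathfrak B_\Delta\sqrt{\hat\Omega_\Delta(x)/n}.$$

If $q=0$ and $\mathcal S_\Delta$ contains the constants, the second term in $\mathfrak B_\Delta$ is at most a constant times the first.

Small cells may thus carry larger approximation errors, which suits partitions that are refined where $\mu$ is rough.

**Theorem 3.1** (Convergence Rates). Let Assumptions 1 and 2 hold with $q=0$, and suppose $\max_i\varepsilon_i^2=O_{\mathbb P}(nv_n/\log n)$. Then

$$\sup_{\Delta\in\mathcal P_n}\sup_x\sqrt{\frac{n|\delta_x|}{\ell_\Delta(x)}}\;|\hat\mu_\Delta(x)-\bar\mu_\Delta(x)|=O_{\mathbb P}(1).$$

Suppose $\mu$ is Hölder of order $\beta$, and consider splines or piecewise polynomials of order at least $\beta$. The two results give the optimal uniform rate $(\log n/n)^{\beta/(2\beta+d)}$ for every data-driven partition whose cells have sides of order $(\log n/n)^{1/(2\beta+d)}$.

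## 4. Uniform Inference

### 4.1 All Partitions at Once

**Theorem 4.1** (Simultaneous Bound). Let Assumptions 1 and 2 hold.

**(a)** For every $\tau>0$,
$$\sup_{\Delta\in\mathcal P_n}\sup_x\big\{\hat T_\Delta(x)^2-(2+\tau)\ell_\Delta(x)\big\}\le O_{\mathbb P}(1).$$

**(b)** Suppose also that $\sup_x\mathbb E[|\varepsilon_i|^{2+\nu}|x_i=x]<\infty$ for some $\nu\in(0,1]$, and that $nv_n\ge(\log n)^{1+2/\nu}$. Then, for some constant $C$,
$$\sup_{\Delta\in\mathcal P_n}\sup_x\big\{\hat T_\Delta(x)^2-2\ell_\Delta(x)-C(\log\ell_\Delta(x))^{\kappa+1}\big\}\le O_{\mathbb P}(1).$$

The reason is that a cell $r$ steps from $x$ affects the weight function by only $e^{-cr}$. The weight functions attached to one location and scale therefore form an infinite-dimensional set whose entropy at radius $\zeta$ is only of order $\log^{\kappa+1}(1/\zeta)$.

**Remark 4.1** (The Conditions). The requirement $nv_n/\log n\to\infty$ cannot be dropped, even for one partition. For a regressogram with Gaussian errors, the statistic on a cell with $N$ points is a rescaled Student variable. Its tail at $u$ is $(1+u^2/N)^{-N/2}$ up to polynomial factors, so the constant 2 fails when $N\asymp\log n$.

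Studentization is also essential. With polynomial tails and small cells, a single error dominates the statistic standardized by its population variance. That process then has no uniform Gaussian approximation.

### 4.2 The Price of Selection

Let $N$ be the cardinal B-spline of order $m\ge2$, and consider

$$\mathcal E_m(z)=\sum_{|k|<m}z^k\int N(t)N(t-k)\,dt.$$

Its $2m-2$ zeros are simple and negative, differ from $-1$, and come in reciprocal pairs [23]. Let $-\rho_m$ be the zero in $(-1,0)$ closest to $-1$.

**Theorem 4.2** (Exact Second-Order Term). Let $d=1$, $q=0$ and $\mu=0$. Let $x_i$ be uniform, and let $\varepsilon_i$ be standard normal and independent of $x_i$. Suppose $K\to\infty$ and $n/K\ge(\log n)^5$. Let $\mathcal P_n$ consist of the spline schemes of order $m\ge2$ whose interior knots satisfy $|Kt_k-k|\le\theta_K$ for $1\le k<K$, where $\theta_K\to0$ and $\log(1/\theta_K)=o(\log\log K)$. Then

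$$\sup_{\Delta\in\mathcal P_n}\sup_x\hat T_\Delta(x)^2=2\log K+(1+o_{\mathbb P}(1))\frac{(\log\log K)^2}{2\log(1/\rho_m)}.$$

Moreover, if $\hat\Delta$ comes within 1 of this supremum, the plug-in band of [7] computed as if $\hat\Delta$ were fixed has coverage tending to zero, at any fixed nominal level.

The lower bound carries over to every larger family. Hence the exponent in Theorem 4.1(b) is sharp for univariate splines of each order $m\ge2$. The rule $\hat\Delta$ simply adjusts the knots to make the fit look most significant.

### 4.3 Implementation

We now calibrate to a given level $\alpha\in(0,1)$. Fix $\iota>0$. Let $\tilde\mu$ be a pilot estimator, computed from the same sample, with $\|\tilde\mu-\mu\|_{\mathcal X}=O_{\mathbb P}(n^{-\iota})$. A coarse regressogram will do for small $\iota$ when $\mu$ is Hölder continuous and the errors have $2+\nu$ moments.

Define $\tilde\Omega_\Delta$ and $\tilde T_\Delta$ as before, but with residuals $y_i-\tilde\mu(x_i)$. Put $w_i=\min(|y_i-\tilde\mu(x_i)|,n^{\iota/8})$. For independent standard normal $\xi_i$, let

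$$Z^*_\Delta(x)=\frac{\sum_ig_{\Delta,x}(x_i)w_i\xi_i}{(\sum_ig_{\Delta,x}(x_i)^2w_i^2)^{1/2}}.$$

Let $\hat c$ be the $(1-\alpha)$-quantile, given the data, of $\sup_{\Delta,x}\{|Z^*_\Delta(x)|-\sqrt{2\ell_\Delta(x)}\}$.

**Theorem 4.3** (Exact Calibration). Let Assumptions 1 and 2 hold, with $\sup_x\mathbb E[|\varepsilon_i|^{2+\nu}|x_i=x]<\infty$ for some $\nu\in(0,1]$ and $nv_n\ge n^\iota$. Then

$$\mathbb P\Big[|\tilde T_\Delta(x)|\le\sqrt{2\ell_\Delta(x)}+\hat c\ \text{ for all }\Delta\in\mathcal P_n,\ x\in\mathcal X\Big]\to1-\alpha.$$

The same holds with $\hat c-n^{-c}$ in place of $\hat c$, for any $c>0$. If cell volumes tend to zero uniformly over $\mathcal P_n$, then $\hat c\le o_{\mathbb P}(1)$.

### 4.4 Application: Confidence Bands

**Theorem 4.4** (Confidence Bands). Let $\hat\Delta$ be any random element of $\mathcal P_n$.

**(a)** Let Assumptions 1 and 2 hold, and suppose the largest cell volume of $\hat\Delta$ is $o_{\mathbb P}(1)$. For any $\tau>0$, w.p.a.1 the band
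$$\partial^q\hat\mu_{\hat\Delta}(x)\pm(1+\tau)\sqrt{2\ell_{\hat\Delta}(x)}\sqrt{\hat\Omega_{\hat\Delta}(x)/n}$$
contains $\partial^q\bar\mu_{\hat\Delta}(x)$ for all $x$. Under the conditions of Theorem 4.1(b), the critical value can be lowered to $\sqrt{2\ell_{\hat\Delta}(x)}+\tau$. If $\mathfrak B_{\hat\Delta}=o_{\mathbb P}(1)$, both bands also contain $\partial^q\mu$ w.p.a.1.

**(b)** Under the conditions of Theorem 4.3, the band with critical value $\sqrt{2\ell_{\hat\Delta}(x)}+\hat c$ and variance estimate $\tilde\Omega_{\hat\Delta}(x)$ covers $\partial^q\bar\mu_{\hat\Delta}$ with probability at least $1-\alpha-o(1)$. The same holds for $\partial^q\mu$ if $\mathfrak B_{\hat\Delta}=O_{\mathbb P}(n^{-\iota})$.

This justifies the higher-order-basis bias correction of [7] after selection. Choose the partition for a spline or piecewise polynomial fit of order $m$, by any rule. Then form the band from a basis of order $\tilde m>m$ on the same partition. If $q=0$, $\mu$ is Hölder of order $\beta\in(m,\tilde m]$, and $h$ is the largest cell diameter, then $\mathfrak B_{\hat\Delta}^2\lesssim nh^{d+2\beta}$. The IMSE-optimal mesh $h\asymp n^{-1/(2m+d)}$ meets the bias condition with a power of $n$ to spare.

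For a fixed partition with $K$ cells of comparable volume, the Gaussian critical value is at least $\sqrt{2\log K}-O(\sqrt{\log\log n})$; see Step 3 of Section 5.6. When $K$ is a power of $n$, the ratio of the post-selection critical value $\sqrt{2\ell}+\tau$ to the fixed-partition one therefore tends to 1. Spending half of the sample on selection would instead multiply the width by $\sqrt2$.

## 5. Main Technical Lemmas and Proofs

Put $\eta_n=(\log n/(nv_n))^{1/2}\to0$. For a function $g$, let

$$V(g)^2=\mathbb E_n[g(x_i)^2\varepsilon_i^2],\qquad T(g)=\sqrt n\,\mathbb E_n[g(x_i)\varepsilon_i]/V(g).$$

A polynomial $s$ of bounded degree on a convex set $\delta$ satisfies $\int_\delta s^2\asymp|\delta|\|s\|_\delta^2$. Indeed, John's theorem reduces this to sets lying between two fixed balls.

Overlapping intervals satisfy $|A\cap B||A\cup B|\le|A||B|$. Applying this coordinatewise to $E_k,E_l$, and then to $E_k\vee E_l,\,E_l\vee E_{l'}$, gives

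$$|E_k\cap E_l|\le(|E_k||E_l|)^{1/2}\chi_{kl},\qquad \chi_{kl}\chi_{ll'}\le\chi_{kl'}\le1.$$

Hence the norm $\|A\|_\lambda=\max_k\sum_l|A_{kl}|e^{\lambda\operatorname{dist}(k,l)}/\chi_{kl}$ is submultiplicative, with the convention $0\cdot\infty=0$.

### 5.1 Technical Lemmas

**Lemma 5.1** (Single Cells). Let $\mathcal W$ be a linear space of square-integrable functions of $(x,\varepsilon)$, of bounded dimension and possibly depending on $n$. W.p.a.1, every $\varphi=w\mathbf 1_\delta$, with $w\in\mathcal W$ and $\delta$ an intersection of two cells, satisfies

$$|\mathbb E_n\varphi-\mathbb E\varphi|\le C\sqrt{\log n/n}\;(\mathbb E_n\varphi^2+\mathbb E\varphi^2)^{1/2}.$$

*Proof.* Suppose the bound fails at $\varphi$, and draw an independent second sample. With conditional probability at least $1/2$, it satisfies $|\mathbb E_n'\varphi-\mathbb E\varphi|\le2(\mathbb E\varphi^2/n)^{1/2}$ and $\mathbb E_n'\varphi^2\le4\mathbb E\varphi^2$. The vector $e\in\mathbb R^n$ of differences between the values of $\varphi$ on the two samples then has $|\sum_ie_i|>(C\sqrt{\log n}-2)\|e\|/\sqrt8$.

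By symmetry we may insert independent random signs into this sum. Given both samples, Sauer's lemma places all such vectors $e$ in polynomially many subspaces of bounded dimension. Apply Hoeffding's inequality to an orthonormal basis of each subspace, and take $C$ large. ∎

**Lemma 5.2** (Gram Matrix and Standard Error). Let Assumptions 1 and 2 hold, and put $\lambda=1/(2D)$. W.p.a.1, for all $\Delta\in\mathcal P_n$:

**(i)** $\|\hat Q\|\lesssim1$ and $\|\hat Q^{-1}\|_\lambda\lesssim1$;

**(ii)** every $g=b'\hat Q^{-1}p$ satisfies $\mathbb E_ng^2\asymp\|b\|^2$ and $V(g)\ge c_0\|b\|$ for a constant $c_0>0$, and
$$\mathbb E_n[g^2(y-\hat\mu_\Delta)^2]\ge(1-C\eta_n)V(g)^2.$$

*Proof.* Choose a constant $M_0$ with $\mathbb E[\min(\varepsilon^2,M_0)|x]\ge c$. Apply Lemma 5.1 to polynomials of degree at most $4D$ multiplied by $1$, $\varepsilon$, $\mu\varepsilon$ and $\min(\varepsilon^2,M_0)$. For all cells with $|\delta|\ge v_n$ and all such polynomials $s$, we obtain $\mathbb E_n\mathbf 1_\delta\lesssim|\delta|$ and

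$$|(\mathbb E_n-\mathbb E)[s\mathbf 1_\delta]|\lesssim\eta_n|\delta|\|s\|_\delta,\tag{5.1}$$

$$|\mathbb E_n[s\varepsilon\mathbf 1_\delta]|+|\mathbb E_n[s\mu\varepsilon\mathbf 1_\delta]|\lesssim\eta_n|\delta|^{1/2}\big(\mathbb E_n[s^2\varepsilon^2\mathbf 1_\delta]+|\delta|\|s\|_\delta^2\big)^{1/2}.\tag{5.2}$$

For degree at most $2D$ we also obtain

$$\mathbb E_n[s^2\varepsilon^2\mathbf 1_\delta]\gtrsim|\delta|\|s\|_\delta^2\asymp\mathbb E_n[s^2\mathbf 1_\delta].\tag{5.3}$$

The cells on which both $k$ and $l$ are active lie in $E_k\cap E_l$. So $|\hat Q_{kl}|\lesssim\chi_{kl}$ and, by (5.1), $|\hat Q_{kl}-Q_{kl}|\lesssim\eta_n\chi_{kl}$. Each index has at most $D^2$ neighbors, whence $\|\hat Q\|\lesssim1$ and $\|\hat Q-Q\|_\lambda\lesssim\eta_n$. Assumption 2 gives $\|Q^{-1}\|_\lambda\lesssim1$, and a Neumann series proves (i). Since $\mathbb E_ng^2=b'\hat Q^{-1}b$, the first two claims of (ii) follow from (i) and (5.3).

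For the last claim, fix a cell $\delta$ and write $s=\hat\mu_\Delta$. Put $U^2=\mathbb E_n[g^2\varepsilon^2\mathbf 1_\delta]$ and $R^2=\mathbb E_n[g^2(\mu-s)^2\mathbf 1_\delta]$. By (5.2), (5.3) and the boundedness of $\mu$,

$$|\mathbb E_n[g^2\mu\varepsilon\mathbf 1_\delta]|\lesssim\eta_nU^2,\qquad |\mathbb E_n[g^2s\varepsilon\mathbf 1_\delta]|\lesssim\eta_nU|\delta|^{1/2}\|gs\|_\delta\lesssim\eta_nU(R+U).$$

Therefore

$$\mathbb E_n[g^2(\varepsilon+\mu-s)^2\mathbf 1_\delta]\ge U^2-C\eta_n(U^2+UR)+R^2\ge(1-C'\eta_n)U^2.$$

Summing over cells completes the proof. ∎

From now on, weight functions are divided by $\|\partial^qp(x)\|$ unless stated otherwise. This leaves all $t$-statistics unchanged. Say that $(\Delta,x)$ has *level* $j$ if $2^{-j}\le|\delta_x|<2^{1-j}$.

**Lemma 5.3** (Local Classes). For each level $j$ that occurs, there are at most $C2^j(1+j)^C$ nonrandom classes $\mathcal G$ with the following properties.

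- On the event of Lemma 5.2(i), every weight function of level $j$ belongs to one of them.
- Each class is closed under multiplication by scalars in $[-1,1]$, and has an envelope $F$ with $\mathbb EF^2\lesssim1$ and $F\lesssim v_n^{-1/2}$.
- The $L_2$ bracketing numbers satisfy $\log N_{[\,]}(\zeta,\mathcal G)\lesssim\log^{\kappa+1}(e/\zeta)$ for $\zeta\le1$.

*Proof.* For a box $E$, put $F_E(z)=|E|^{1/2}/|E\vee\{z\}|$. Then $F_E\le|E|^{-1/2}$ and $\int_{\mathbb R^d}F_E^2=3^d$. Let $\mathcal H(E)$ consist of the functions $h$ with $|h|\le CF_E$ such that, for each $r\ge0$,

$$\begin{gathered}h\text{ is a polynomial of degree at most }D\text{ on each of at most }C(1+r)^\kappa\text{ disjoint cells,}\\ \text{and }|h|\le Ce^{-\lambda r}F_E\text{ outside these cells.}\end{gathered}\tag{5.4}$$

By Lemma 5.2(i), for $z\in E_k$,

$$|(\hat Q^{-1})_{lk}p_k(z)|\lesssim e^{-\lambda\operatorname{dist}(k,l)}\frac{|E_l|^{1/2}}{|E_l\vee E_k|}\le e^{-\lambda\operatorname{dist}(k,l)}F_{E_l}(z).$$

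For $l$ active on $\delta_x$, let $E_l^\circ$ be the dyadic box containing $x$ whose sides are those of $E_l$ rounded down to powers of 2. Then $F_{E_l}\lesssim F_{E_l^\circ}$, so $(\hat Q^{-1}p)_l\in\mathcal H(E_l^\circ)$ if $C$ is large. The weight function thus lies in $\mathcal G=\sum_l\mathcal H(E_l^\circ)$, a sum of at most $D$ classes. We intersect $\mathcal G$ with $\bigcup_\Delta\mathcal S_\Delta$, which makes it pointwise separable.

The intersection of the boxes $E_l^\circ$ is a dyadic box of volume at least $2^{-j-d}$. There are $O(2^j(1+j)^d)$ such boxes, and each lies in $O((1+j)^d)$ dyadic boxes. This gives the number of classes and the envelope bounds.

It remains to bound the entropy of $\mathcal H(E)$. We may use Lebesgue measure and, after rescaling, take $E$ to be the unit cube. Outside a concentric cube of side $C\zeta^{-2}$, use the bracket $\pm CF_E$. Inside that cube, (5.4) with $r=C\log(e/\zeta)$ reduces the problem to sums of $O(r^\kappa)$ functions $s\mathbf 1_\delta$ with $\|s\|_\delta\lesssim1$.

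Such single functions can be bracketed, to any accuracy that is a power of $\zeta$, using a number of brackets that is a power of $1/\zeta$. To see this, discretize the half-spaces defining $\delta$. If $\delta$ has negligible volume, a multiple of the indicator of its outer approximation gives a bracket. Otherwise $\delta$ contains a ball whose radius is a power of $\zeta$. The coefficients of $s$ are then polynomially bounded and can be discretized as well. Multiplying over the $O(r^\kappa)$ terms proves the claim. ∎

Let $\psi(t)=\max(t-t^2/2,-1)$. Given $u\ge3$, put $a=u/(c_0\sqrt n)$. Under $\mathbb P_h$, let the observations be i.i.d. with density proportional to $\exp\psi(ah(x)\varepsilon)$ relative to their true law.

**Lemma 5.4** (Self-Normalized Tail). For each class $\mathcal G$ of Lemma 5.3, each $u\ge3$ and each event $B$,

$$\begin{aligned}&\mathbb P\big[B\cap\{\exists g\in\mathcal G:\ V(g)\ge c_0,\ |T(g)|>u\}\big]\\&\qquad\le\exp\Big\{-\frac{u^2}2+C(\log u)^{\kappa+1}+Cu^2\,\omega\Big(\frac u{\sqrt{nv_n}}\Big)\Big\}\,\sup_{h\in\mathcal G}\mathbb P_h[B]^{1/2}.\end{aligned}$$

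*Proof.* The function $\psi$ is Lipschitz and bounded by 1. It also satisfies

$$e^{\psi(t)}\le1+t+Ct^2\min(1,|t|),\qquad |\psi(t)-\psi(t')-(t-t')|\lesssim|t-t'|(|t|+|t'|).\tag{5.5}$$

If $V(g)\ge c_0$ and $|T(g)|>u$, then one of the functions $h=\pm c_0g/V(g)$, both in $\mathcal G$, satisfies

$$\sum_i\psi(ah(x_i)\varepsilon_i)\ge u|T(g)|-u^2/2>u^2/2.\tag{5.6}$$

Put $H=(\log u)^{\kappa+1}$, and cover $\mathcal G$ by $e^{CH}$ brackets of size $u^{-2}$. Fix one bracket and an element $h_0\in\mathcal G$ in it. By (5.5) and $\mathbb E[\varepsilon|x]=0$, the normalizing constant $\Lambda=\mathbb Ee^{\psi(ah_0\varepsilon)}$ obeys

$$\Lambda^n\le\exp\{Cu^2\omega(u/\sqrt{nv_n})\}.$$

For $h\in\mathcal G$ in the bracket, let $\varphi_h=\psi(ah\varepsilon)-\psi(ah_0\varepsilon)$. The tilted density of one observation lies in $[e^{-2},e^2]$, and $|e^{\psi(t)}-1|\lesssim|t|$. Together with (5.5), this gives

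$$n|\mathbb E_{h_0}\varphi_h|\lesssim na^2\,\mathbb E[|h-h_0|F]\lesssim1,\qquad \mathbb E_{h_0}\varphi_h^2<s^2,\quad s:=Cau^{-2}.$$

A bracket of size $\zeta$ for $h$ yields one of size $Ca\zeta$ for $\varphi_h$. So the bracketing integral $J=\int_0^s(1+\log N_{[\,]})^{1/2}$ of $\{\varphi_h\}$ is at most $Cs\sqrt H$.

Let $Y=\sup_h|\sum_i(\varphi_h(x_i,\varepsilon_i)-\mathbb E_{h_0}\varphi_h)|$. The maximal inequality for uniformly bounded classes [26, Lemma 19.36] gives

$$\mathbb E_{h_0}Y\lesssim\sqrt nJ+J^2/s^2\lesssim H.$$

For centered summands bounded by 1, Bousquet's inequality [5] states that $\log\mathbb Ee^{t(Y-\mathbb EY)}\le(e^t-1-t)(2\mathbb EY+ns^2)$ for $t\ge0$. After rescaling, it gives $\mathbb E_{h_0}e^{2Y}\le e^{CH}$.

By Markov's inequality and a change of measure, the probability that $B$ occurs and (5.6) holds somewhere in this bracket is at most

$$e^{-u^2/2}\Lambda^n\,\mathbb E_{h_0}[e^{Y+C}\mathbf 1_B]\le e^{-u^2/2+CH}\Lambda^n\,\mathbb P_{h_0}[B]^{1/2}.$$

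Summing over brackets completes the proof. ∎

### 5.2 Proof of Lemma 2.1

In case 1, use orthonormal Legendre polynomials on each cell, and let $E_k$ be the closure of that cell. Then $Q$ is block diagonal, with eigenvalues between $\inf f$ and $\sup f$.

In case 2, we may assume $m\ge2$. Let $p_k=N_k/|E_k|^{1/2}$, where $N_k\le1$ is the B-spline with support $E_k$. Parts (a) and (b) of Assumption 2 are immediate.

For part (c) we use the following theorem of [22]. For any univariate knot sequence, the inverse of the matrix $(\int N_kN_l)$ has entries bounded by $C\gamma^{|k-l|}/h_{kl}$. Here $h_{kl}$ is the length of the longest knot interval in $E_k\vee E_l$, and $C$ and $\gamma<1$ depend only on $m$.

Since $|E_k\vee E_l|\le(|k-l|+m)h_{kl}$, taking Kronecker products shows that $G=\int pp'$ has $\|G^{-1}\|_\lambda\lesssim1$ for some $\lambda>0$. Choose $z_k\in E_k$ and let $\Phi=\operatorname{diag}(f(z_k))$. Then $\|Q-\Phi G\|_\lambda$ is at most a constant times the largest oscillation of $f$ on a box $E_k$. For small knot spacings, a Neumann series gives $\|Q^{-1}\|_\lambda\lesssim1$, which implies (c).

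In case 3, let $h$ be the mesh, multiply the basis by $h^{-d/2}$, and let $E_k$ be the bounding box of the support of $p_k$. Its sides are of order $h$, and (a) and (b) follow. The eigenvalues of $Q$ lie in a fixed interval $[c,C]$, by Assumption 3 of [7]. In the series $Q^{-1}=C^{-1}\sum_r(I-Q/C)^r$, the terms with $r<\operatorname{dist}(k,l)$ have zero $(k,l)$ entry. This gives exponential decay, and (c) follows because $\chi_{kl}\gtrsim(1+\operatorname{dist}(k,l))^{-d}$. ∎

### 5.3 Proof of Theorem 4.1

Put $\ell_j=\log(10\cdot2^j)$. At level $j$ we have $\ell_j\le\ell_\Delta(x)\le\log n$ for large $n$, and there are at most $Ce^{\ell_j}\ell_j^C$ classes. Work on the event of Lemma 5.2, where $\hat T_\Delta(x)^2\le(1+C\eta_n)T(g_{\Delta,x})^2$. We apply Lemma 5.4 with $B$ the sure event and a threshold $u_j$, and sum over classes and levels.

For (a), take $u_j^2=(2+\tau/2)\ell_j+t$ with $t$ large and fixed. Then $\omega(u_j/\sqrt{nv_n})\le\omega(C\eta_n)\to0$. For any $\epsilon>0$, the bound of Lemma 5.4 is eventually at most $C_\epsilon e^{-(1/2-\epsilon)u_j^2}$. If $\epsilon$ is small, the total is at most $Ce^{-t/4}$. Letting $t\to\infty$ proves (a).

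For (b), note that $\omega(s)\lesssim s^\nu$. Take $u_j^2=2\ell_j+C_1(\log\ell_j)^{\kappa+1}+t$. For large $n$ we have $u_j^2\le3\log n$, so the rate condition gives

$$u_j^2\,\omega(u_j/\sqrt{nv_n})\lesssim1,\qquad \eta_nu_j^2\lesssim1.$$

Moreover, $(\log u_j)^{\kappa+1}\lesssim(\log\ell_j)^{\kappa+1}+(\log C_1)^{\kappa+1}+(\log t)^{\kappa+1}$. For $C_1$ large, the total probability is at most $Ce^{-t/4}\sum_j\ell_j^{-2}$. This proves (b). ∎

The proof establishes the same bounds for $T(g_{\Delta,x})$.

### 5.4 Proofs of Lemma 3.1 and Theorem 3.1

Here weight functions are not normalized. For $s\in\mathcal S_\Delta$ and $r=\mu-s$, the bias equals $\mathbb E_n[g_{\Delta,x}r]-\partial^qr(x)$. We have $\mathbb E_n|p_kr|\lesssim|E_k|^{1/2}\|r\|_{E_k}$. Lemma 5.2(i) gives

$$\sum_k|(\hat Q^{-1})_{lk}|\lesssim1,\qquad \sum_k|(\hat Q^{-1})_{lk}||E_k|^{1/2}\lesssim|E_l|^{1/2}.$$

The second bound and $|p_l|\lesssim|E_l|^{-1/2}$ prove the sup-norm claim. The first bound and $\hat\Omega_\Delta(x)\gtrsim\|\partial^qp(x)\|^2$ prove the standardized claim.

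If $1\in\mathcal S_\Delta$, the second bound also shows that its $l$-th coefficient is $O(|E_l|^{1/2})$. Hence $1\lesssim\|p(x)\||E_l|^{1/2}$ for some $l$ active on $\delta_x$. This proves the last assertion of Lemma 3.1.

For Theorem 3.1, let $M=C_2nv_n/\log n$. By choosing $C_2$ large, we make $\max_i\varepsilon_i^2\le M$ hold with probability as close to one as desired. The function $\varphi=\min(\varepsilon^2,M)\mathbf 1_\delta$ satisfies $\varphi^2\le M\varphi$, so Lemma 5.1 gives $\mathbb E_n\varphi\lesssim|\delta|+M\log n/n\lesssim|\delta|$. By (5.3),

$$V(g_{\Delta,x})^2\lesssim\sum_\delta|\delta|\|g_{\Delta,x}\|_\delta^2\lesssim\|p(x)\|^2\lesssim1/|\delta_x|.$$

Combine this with $T(g_{\Delta,x})^2\le3\ell_\Delta(x)+O_{\mathbb P}(1)$. ∎

### 5.5 Proof of Theorem 4.2

**Step 1: reduction to a Gaussian process.** Given the covariates, $Z(g)=\sqrt n\,\mathbb E_n[g\varepsilon]/(\mathbb E_ng^2)^{1/2}$ is Gaussian with unit variance.

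Apply Lemma 5.1 to polynomials multiplied by $\varepsilon^2-1$. Since $\max_i\varepsilon_i^2=O_{\mathbb P}(\log n)$, we get $V(g)^2/\mathbb E_ng^2=1+O_{\mathbb P}(\eta_n\log n)$. Theorem 3.1 gives $\|\hat\mu_\Delta\|_{\mathcal X}=O_{\mathbb P}(\eta_n)$. Both statements are uniform, and $\eta_n\lesssim(\log n)^{-2}$. Hence $\hat T^2=Z^2(1+O_{\mathbb P}(1/\log n))$.

Write $\rho=\rho_m$ and $u=\sqrt{2\log K}$. It suffices to show

$$\sup Z^2=u^2+(2+o_{\mathbb P}(1))\frac{(\log u)^2}{\log(1/\rho)}.\tag{5.7}$$

We condition on covariates satisfying (5.1), and fix $0<\rho_-<\rho<\rho_+<1$.

**Step 2: decay of the coefficients.** Stretch $[0,1]$ to $[0,K]$, and use the inner product $\langle g,g'\rangle=K\mathbb E_n[gg']$. Let $G$ be the Gram matrix of the B-splines $N_k$. Up to scale, the weight function of a point in cell $k_0$ is

$$g=\sum_ka_kN_k,\qquad a=G^{-1}b,$$

where $b$ is a unit vector supported on the $m$ active indices. By Lemma 5.2, $\langle g,g\rangle\asymp1$ and $|a_k|\lesssim e^{-c|k-k_0|}$.

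Call the cell *interior* if it is at distance at least $2(\log K)^2$ from both ends. Let $G_0$ be the doubly infinite Toeplitz matrix with symbol $\mathcal E_m$. For an interior cell, let $\tilde G$ agree with $G$ when both indices are within $(\log K)^2$ of $k_0$, and with $G_0$ otherwise. By (5.1) and $\theta_K\to0$, the matrix $\tilde G-G_0$ is banded and its entries are uniformly $o(1)$.

By partial fractions, $(G_0^{-1})_{kl}$ is a linear combination, with nonzero coefficients, of $z^{|k-l|}$ over the zeros $z\in(-1,0)$ of $\mathcal E_m$. A Neumann series then gives $|(\tilde G^{-1})_{kl}|\lesssim\rho_+^{|k-l|}$. Put $\tilde a=\tilde G^{-1}b$. The vector $\tilde Ga-b$ involves only coefficients at distance at least $(\log K)^2-m$ from $k_0$. Therefore

$$|a_k-\tilde a_k|\lesssim K^{-2},\qquad |a_k|\lesssim\rho_+^{|k-k_0|}+K^{-2}.\tag{5.8}$$

We also need a lower bound. To the right of the active indices, the equations $(\tilde G\tilde a)_k=0$ say that the vectors $s_k$ of $2m-2$ consecutive coefficients obey $s_{k+1}=(A+o(1))s_k$. Here $A$ is the companion matrix whose eigenvalues are the zeros of $\mathcal E_m$. In its eigenbasis write $s=(s^-,s^0,s^+)$, corresponding to eigenvalues of modulus below $\rho$, equal to $\rho$, and above 1.

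Fix a small $\epsilon>0$. For large $n$, the recursion preserves and expands the cone $\|s^+\|>\epsilon\max(\|s^-\|,|s^0|)$. The bounded sequence $(s_k)$ therefore never enters this cone. Outside it, the recursion preserves the condition $\|s^-\|<\epsilon|s^0|$.

For the unperturbed matrix and knots, $s^0$ is a nonzero multiple of $\sum_lN_l(x)(-\rho)^{k_0-l}$. This is a nonzero polynomial in $x$ on the cell. Fix a relative position of $x$ inside the cell at which neither this polynomial nor its analogue for the left side vanishes. Then $\|s^-\|<\epsilon|s^0|$ holds at some fixed distance from $k_0$ for the unperturbed sequence, and hence for $\tilde a$ when $n$ is large.

From there on, successive coefficients have ratio $-\rho+O(\epsilon)$. The left side is symmetric. By (5.8), at this position of $x$ and for a fixed $r_0$,

$$\text{the }a_k\text{ alternate in sign and }|a_k|\gtrsim\rho_-^{|k-k_0|}\quad\text{for }r_0\le|k-k_0|\le C\log u.\tag{5.9}$$

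**Step 3: upper bound.** Moving knot $t_k$ by $\gamma$ changes $O(1)$ B-splines, and $O(1)$ entries of $G$, by $O(\gamma)$. Since $a'-a=-G'^{-1}(G'-G)a$, it changes $g/\langle g,g\rangle^{1/2}$ by at most $C\gamma\max_{|l-k|\le2m}|a_l|$ in norm.

For any cell, exponential decay thus gives the unit-norm weight functions metric entropy $O(\log^2(e/\zeta))$ at radius $\zeta$. For an interior cell and radius $1/u$, we use (5.8) instead. Let $R=\log(Cu)/\log(1/\rho_+)$. Discretize the knots at distance $r\le R$ with step $\rho_+^{-r}/(CuR)$, and discretize $b$ with step $1/(Cu)$. The entropy is then at most

$$2\sum_{r\le R}\log(1+CuR\rho_+^r)+C\log u=(1+o(1))\frac{(\log u)^2}{\log(1/\rho_+)}.$$

By Dudley's bound, the supremum of $Z$ over one ball of this cover has mean $O(\log u/u)$. By Gaussian concentration, it exceeds $w\asymp u$ with probability at most $\exp(-w^2/2+C\log u)$. Sum over signs, balls and at most $K$ interior cells. The remaining $O((\log K)^2)$ cells contribute only $O_{\mathbb P}(\sqrt{\log u})$ to $\sup|Z|$. This gives the upper bound in (5.7) with $\rho_+$ in place of $\rho$.

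**Step 4: lower bound.** The jump of $g^{(m-1)}$ at $t_k$ is

$$J_k=\sum_{i=0}^m(-1)^i\Big(\tbinom mi+o(1)\Big)a_{k-i}.$$

By (5.9), after increasing $r_0$, we have $|J_k|\gtrsim\rho_-^{|k-k_0|}$ in the same range.

Now rescale weight functions to unit norm, and compare $g,g'$ whose $k$-th knots differ by $\gamma$. The two polynomial pieces of $g$ at this knot differ by $J_k(t-t_k)^{m-1}/(m-1)!$, and similarly for $g'$. Corresponding pieces of $g$ and $g'$ share an interval of length at least $1/2$. So the coefficients of these two differences agree up to $C\|g-g'\|$. Comparing the coefficients of $(t-t_k')^{m-2}$ gives

$$\|g-g'\|\gtrsim|J_k|\gamma.$$

Put $\zeta=(\log u)^2/u$. On both sides of the cell, let the knot at distance $r\ge r_0$ range over a grid of step $C\zeta\rho_-^{-r}$, for as long as this step is at most $\theta_K$. This produces $\Pi$ weight functions at mutual distance at least $\zeta$, where

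$$\log\Pi=(1+o(1))\frac{(\log u)^2}{\log(1/\rho_-)}.$$

Do this at $\asymp K/(\log K)^2$ interior cells, spaced $(\log K)^2$ apart. Weight functions at different locations have inner product at most $1/K$.

Put $\epsilon'=2\sqrt{\log\Pi}/u$, which is at most $\zeta$ for large $K$. By Slepian's inequality, the maximum of $Z$ over this collection stochastically dominates the maximum of

$$(1-\epsilon'^2/2-1/K)^{1/2}\xi_z+(\epsilon'/\sqrt2)\,\xi_{z,i}+K^{-1/2}\xi_0.$$

Here $z$ runs over locations, $i\le\Pi$, and all the $\xi$'s are independent standard normal. Maximize $\xi_z$ first, and then $\xi_{z,i}$ at the chosen location. The resulting value is

$$u+(1+o_{\mathbb P}(1))\big(\epsilon'\sqrt{\log\Pi}-u\epsilon'^2/4\big)+O_{\mathbb P}(\log u/u)=u+(1+o_{\mathbb P}(1))\frac{\log\Pi}u.$$

Squaring, and letting $\rho_\pm\to\rho$, proves (5.7).

**Step 5: the unadjusted band.** On each cell, the process simulated in [7] is a unit-variance linear form in an $m$-dimensional Gaussian vector. Its square is therefore bounded by a $\chi^2_m$ variable. By a union bound, the squared critical value is at most $2\log K+O(\log\log K)$, whatever the scheme. The statistic at $\hat\Delta$ exceeds this w.p.a.1. ∎

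### 5.6 Proof of Theorem 4.3

Let $M=n^{\iota/8}$, and split the errors as $\varepsilon=\varepsilon'+\varepsilon''$ with

$$\varepsilon'=\varepsilon\mathbf 1\{|\varepsilon|\le M\}-\mathbb E[\varepsilon\mathbf 1\{|\varepsilon|\le M\}|x].$$

Then $\mathbb E[\varepsilon''^2|x]+|\mathbb E[\varepsilon'^2|x]-\sigma^2(x)|\lesssim M^{-\nu}$. Let $T'$ be $T$ with $\varepsilon'$ in place of $\varepsilon$. Let $Z$ be $Z^*$ with $\sigma(x_i)$ in place of $w_i$. For any of these processes $U$, write $W(U)=\sup_{\Delta,x}\{|U|-\sqrt{2\ell}\}$.

**Step 1: second moments.** W.p.a.1, any two weight functions $g,g'$, possibly from different schemes, satisfy

$$|\mathbb E_n[gg'(\varepsilon'^2-\sigma^2)]|+|\mathbb E_n[gg'(w^2-\sigma^2)]|\le n^{-c}.\tag{5.10}$$

Indeed, by (5.4) with $r=C\log n$, the product $gg'$ is polynomial on each of $O((\log n)^{2\kappa})$ intersections of two cells, and is below $n^{-10}$ elsewhere. Apply Lemma 5.1 to polynomials multiplied by $\varepsilon'^2-\sigma^2$ and by $\min(\varepsilon^2,M^2)-\sigma^2$. On each piece the deviation from the mean is $O(M^2\eta_n)$, because $|g'|\lesssim v_n^{-1/2}$ and $\mathbb E_ng^2+\mathbb Eg^2\lesssim1$. The means sum to $O(M^{-\nu})$. Finally, $w_i^2=\min(\varepsilon_i^2,M^2)+O_{\mathbb P}(Mn^{-\iota})$ uniformly in $i$.

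**Step 2: Gaussian approximation of the bounded part.** Condition on the covariates. By (5.4) and Sauer's lemma, the vectors $(g(x_i))_i$ lie within $n^{-10}$ of one of $\exp(C(\log n)^{\kappa+1})$ subspaces, each of dimension $O((\log n)^\kappa)$. Discretize these subspaces and the offsets. Up to an error $O_{\mathbb P}(1/n)$, each supremum becomes a maximum over $\Pi$ pairs $(\Delta,x)$, with $\log\Pi\lesssim(\log n)^{\kappa+1}$.

We use three facts about probabilities of rectangles in $\mathbb R^\Pi$, for centered vectors whose coordinates have variance of order one.

- A sum of $n$ independent centered vectors with entries bounded by $B/\sqrt n$ can be replaced by the Gaussian vector with the same covariance, with error $O((B^2\log^7(n\Pi)/n)^{1/6})$ [14, Proposition 2.1].
- Two Gaussian vectors whose covariances differ by at most $\epsilon$ entrywise give probabilities within $O(\epsilon^{1/2}\log(2\Pi))$ [15].
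- Moving all faces of the rectangle by $\epsilon$ changes a Gaussian probability by $O(\epsilon\sqrt{\log(2\Pi)})$. This is Nazarov's inequality [14, Lemma A.1].

Here $B\lesssim Mv_n^{-1/2}$. Together with (5.10), these facts show that the conditional distribution functions of $W(T')$ and $W(Z^*)$ are uniformly within $o_{\mathbb P}(1)$ of that of $W(Z)$. The latter is insensitive to shifts of size $n^{-c}$.

In particular, for any small $\epsilon>0$, w.p.a.1 $\hat c$ lies between the $(1-\alpha\pm\epsilon)$-quantiles of $W(Z)$. These depend only on the covariates. Hence, for every $c>0$,

$$\mathbb P[W(T')\le\hat c\pm n^{-c}]\to1-\alpha.\tag{5.11}$$

**Step 3: a lower bound on the quantile.** Fix one scheme. Some level $j$ contains at least $c2^j/\log n$ of its cells. By Assumption 2(b), we can select $M_1\ge\max\{1,2^j/(\log n)^C\}$ of them whose active indices are at mutual distance at least $\log n$.

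By Lemma 5.2(i), values of $Z$ on different selected cells have correlation at most $n^{-c}$. Slepian's inequality gives

$$W(Z)\ge\sqrt{2\log M_1}-\sqrt{2\log(20\cdot2^j)}-O_{\mathbb P}(1)\ge-O_{\mathbb P}(\sqrt{\log\log n}).$$

Thus $\hat c\ge t_0+1$ w.p.a.1, where $t_0=-(\log n)^{1/4}$.

**Step 4: the large errors.** Call a class $\mathcal G$ of Lemma 5.3 *contaminated* if

$$\sup_{g\in\mathcal G}|\sqrt n\,\mathbb E_n[g\varepsilon'']|+(\mathbb E_n[F^2\varepsilon''^2])^{1/2}>M^{-\nu/4}.$$

Consider the true law, or any law $\mathbb P_h$ with $u\lesssim\sqrt{\log n}$, where the tilt may use either $\varepsilon$ or $\varepsilon'$. Under such a law,

$$\mathbb E_h[F^2\varepsilon''^2]\lesssim M^{-\nu},\qquad \sqrt n\,|\mathbb E_h[g\varepsilon'']|\lesssim\sqrt{\log n}\,M^{-\nu/2}.$$

The second bound uses $\mathbb E[\varepsilon''|x]=0$ and $|e^{\psi(t)}-1|\lesssim|t|$. The expected supremum of the centered empirical process is at most a constant times its bracketing integral [26, Corollary 19.35], which is $O(M^{-\nu/2})$. By Markov's inequality, contamination has probability at most $n^{-c}$ under each of these laws.

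At level $j$ put $u_j=\sqrt{2j\log2}+t_0$. The levels with $u_j<3$ contain only $n^{o(1)}$ classes, so w.p.a.1 none of those classes is contaminated.

At the other levels, apply Lemma 5.4 to $T$ and to $T'$, with $B$ the event of contamination. The lemma applies to $T'$ because $\varepsilon'$ is conditionally centered with bounded $(2+\nu)$-th moment, and (5.10) bounds its normalizer from below. Each class contributes at most $2^{-j}n^{o(1)-c/2}$, so the sum over all classes tends to zero.

Therefore, w.p.a.1, every weight function in a contaminated class has $\max(|T|,|T'|)\le\sqrt{2\ell}+t_0$. In all other classes, $|T-T'|\le n^{-c}(1+|T|)$.

Finally, Lemma 5.2(ii) gives $\tilde T=T(1+O_{\mathbb P}(n^{-\iota}))$, and Section 5.3 gives $\sup|T|=O_{\mathbb P}(\sqrt{\log n})$. It follows that

$$\max\{W(\tilde T),t_0\}=\max\{W(T'),t_0\}+O_{\mathbb P}(n^{-c}).$$

With (5.11) and Step 3, this proves both coverage statements. If cell volumes vanish uniformly, Section 5.3 gives $W(\tilde T)\le o_{\mathbb P}(1)$. The same then holds for $W(T')$, and by Step 2 for $\hat c$. ∎

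### 5.7 Proof of Theorem 4.4

In (a), $\inf_x\ell_{\hat\Delta}(x)\to\infty$ in probability. So Theorem 4.1 bounds $|\hat T_{\hat\Delta}|$ w.p.a.1 by the stated critical values with $\tau/2$ in place of $\tau$. By Lemma 3.1, the remaining margin absorbs the bias.

Part (b) follows in the same way from Theorem 4.3, using the margin $n^{-\iota/2}$. Lemma 3.1 holds with $\tilde\Omega$ in place of $\hat\Omega$, because $\tilde\Omega_\Delta(x)\gtrsim\|\partial^qp(x)\|^2$ w.p.a.1. ∎

## 6. Conclusion

Uniform inference for partitioning-based estimators survives arbitrary selection of the partition, provided each cell holds somewhat more than $\log n$ observations. The necessary adjustment does not change the width of the band to first order. For univariate splines it adds order $(\log\log K)^2$ to the squared critical value, and it cannot be omitted.

The results have limits. Covering $\mu$, rather than its least squares approximation, still requires a bias condition. The explicit critical values are asymptotic and conservative. The calibrated one requires a maximization over the family in each simulation draw, which may be expensive for large families. We have not determined the sharp second-order term for $d>1$.
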